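\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Virtual planar braid groups and cablings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The virtual twin groups $VT_n$ encode immersed circles on surfaces in the way that virtual braid groups encode virtual links. Naik, Nanda and Singh determined the homomorphisms $VT_n\to VT_m$ for $n\ge5$ and $m\le n$. We determine them for all $n\ge4$ and $m<\binom n2$. Apart from an explicit list for $n\le6$, each one is conjugate to a twisted cabling, and the bound on $m$ is optimal. For $n\ge9$, one more family completes the classification for $m<n(n-1)$. The proofs rest on a classification of the homomorphisms from any finite group to any $VT_m$. As applications, we compute the automorphism groups of $VT_3$ and $VT_4$, and show that $VT_n$ surjects onto $VT_{kn}$ for every $n\ge3$ and every odd $k$.
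\end{abstract}

\maketitle

\section{Introduction}

A doodle is a system of closed curves on a surface with no triple points. Doodles were introduced on the sphere by Fenn and Taylor \cite{FT}. Khovanov \cite{Kh} showed that every oriented doodle on the sphere is the closure of an element of a twin group, which is a planar counterpart of a braid group. The virtual theory, in which the surface may be stabilised, was developed in \cite{BFKK}. Its groups are the \emph{virtual twin groups} $VT_n$ of Bardakov, Singh and Vesnin \cite{BSV}, for which Nanda and Singh \cite{NS} proved Alexander and Markov theorems.

A basic problem for such a family of groups is to find all homomorphisms between its members. For braid groups, the subject starts with the work of Artin \cite{Ar} and Lin \cite{Lin} on permutation representations and of Dyer and Grossman \cite{DG} on automorphisms. Castel \cite{Ca} classified the homomorphisms $B_n\to B_m$ for $n\ge6$ and $m\le n+1$, and Chen, Kordek and Margalit \cite{CKM} reached $n\ge5$ and $m\le2n$. For virtual braid groups, Bellingeri and Paris \cite{BP} treated $n\ge5$ and $m\le n$. Their approach to permutation representations was recently carried over to universal virtual braid groups by Ocampo \cite{Oc}. The work closest to this paper is that of Naik, Nanda and Singh \cite{NNS}. They proved that $VT_n$ is a semidirect product of a right-angled Coxeter group with $S_n$, and classified the homomorphisms from $S_n$ and from $VT_n$ to $VT_m$ for $n\ge5$ and $m\le n$. They deduced that $\Out(VT_n)\cong\mathbb Z_2$ for $n\ge5$ and left $VT_3$ and $VT_4$ open. We know of no classification with $m>n$.

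This paper removes the restriction $n\ge5$ and replaces the bound $m\le n$ by a quadratic one. As in \cite{BP,NNS}, we first determine a homomorphism on $S_n$ and then locate the image of the generator $s_1$ in a centraliser. In place of the amalgamated products used there, we use the action on the Davis complex and the order of letters in reduced words.

Section \ref{sec-prelim} fixes notation. In Section \ref{sec-finite}, we treat homomorphisms from finite groups. For $F=S_n$, the following result (Theorem \ref{thm-finite}) removes both hypotheses on $n$ and $m$ from the corresponding theorem of \cite{NNS}.

\begin{thm}
Let $F$ be a finite group and $m\ge1$. Conjugacy classes of homomorphisms $F\to VT_m$ correspond bijectively to isomorphism classes of marked $F$-sets with $m$ points. Here, a marking is an invariant set of disjoint ordered pairs of points, together with an equivariant choice of a subgroup of index two in the stabiliser of each pair.
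\end{thm}

Section \ref{sec-main} concerns homomorphisms $VT_n\to VT_m$. Replace each of the $n$ strands by a bundle of $k\ge0$ strands, and add $m-kn$ further strands. Send the virtual generator $\rho_i$ to the permutation exchanging the bundles $i$ and $i+1$. Send $s_i$ to a copy, placed on these two bundles, of a fixed element $t\in VT_{2k}$ with $t^2=1$. We call this homomorphism a \emph{cabling}. Its product with a homomorphism whose image is abelian and centralises that of the cabling is a \emph{twisted cabling}. These notions are modelled on the cablings and transvections of \cite{Ca,CKM}. Our main result is as follows (Theorems \ref{thm-main} and \ref{thm-beyond}).

\begin{thm}
Let $n\ge4$ and $2\le m<\binom n2$, and let $\phi:VT_n\to VT_m$ be a homomorphism. Then either $\phi$ is conjugate to a twisted cabling, or $n\le6$ and $\phi$ is conjugate to a member of an explicit list. For every $n\ge4$, this fails at $m=\binom n2$. If $n\ge9$ and $m<n(n-1)$, then every homomorphism $VT_n\to VT_m$ is conjugate to a twisted cabling or to an extended cabling, which has one additional strand for each pair of bundles.
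\end{thm}

We also decide when two twisted cablings are conjugate, and we treat $n\le3$ for all $m$. For $n\ge4$, we do not obtain a classification for all $m$; Remark \ref{rem-all} explains what that would involve. Section \ref{sec-appl} contains two applications (Theorems \ref{thm-aut} and \ref{thm-epi}).

\begin{thm}
We have $\Aut(VT_3)\cong VT_3\rtimes S_3$ and $\Aut(VT_4)\cong VT_4\rtimes\mathbb Z_2$. If $n\ge5$ and $2\le m<\binom n2$, then $VT_n$ surjects onto $VT_m$ if and only if $m$ is an odd multiple of $n$.
\end{thm}

\section{Preliminaries}\label{sec-prelim}

For $n\ge2$, the group $VT_n$ has generators $s_1,\dots,s_{n-1},\rho_1,\dots,\rho_{n-1}$, all of square one, subject to
\begin{gather*}
s_is_j=s_js_i,\qquad \rho_i\rho_j=\rho_j\rho_i,\qquad \rho_is_j=s_j\rho_i\qquad(|i-j|\ge2),\\
\rho_i\rho_{i+1}\rho_i=\rho_{i+1}\rho_i\rho_{i+1},\qquad \rho_i\rho_{i+1}s_i=s_{i+1}\rho_i\rho_{i+1}\qquad(1\le i\le n-2).
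\end{gather*}
Put $[n]=\{1,\dots,n\}$ and $\tau_i=(i,i+1)$. The homomorphisms $\theta,\pi:VT_n\to S_n$ are given by $\theta(\rho_i)=\pi(\rho_i)=\pi(s_i)=\tau_i$ and $\theta(s_i)=1$. A homomorphism is \emph{abelian} if its image is abelian. Two homomorphisms are \emph{conjugate} if they differ by an inner automorphism of the target.

It is convenient to index strands by an arbitrary finite set $\Omega$. An \emph{arrow} is an ordered pair of distinct points of $\Omega$. Let $K(\Omega)$ be the right-angled Coxeter group with one generator $\alpha_e$ for each arrow $e$, in which distinct generators commute exactly when their arrows have no common point. Set
$$VT(\Omega)=K(\Omega)\rtimes\Sym(\Omega),\qquad \sigma\alpha_e\sigma^{-1}=\alpha_{\sigma(e)}.$$

\begin{theorem}[{\cite[Remark 3.2 and Theorem 3.3]{NNS}}]\label{thm-nns}
The assignment $s_i\mapsto\alpha_{(i,i+1)}$, $\rho_i\mapsto\tau_i$ is an isomorphism $VT_n\to VT([n])$.
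\end{theorem}

We identify these groups, so that $S_n\le VT_n$, and put $VT_0=VT_1=1$. Elements of $VT(\Omega)$ are written $\kappa\sigma$ with $\kappa\in K(\Omega)$ and $\sigma\in\Sym(\Omega)$. We write $\theta(\kappa\sigma)=\sigma$ and $\sigma(\kappa)=\sigma\kappa\sigma^{-1}$. Thus $(\kappa\sigma)^2=1$ if and only if $\sigma^2=1$ and $\sigma(\kappa)=\kappa^{-1}$.

If $\Omega=\Omega'\sqcup\Omega''$, then $VT(\Omega')\times VT(\Omega'')\le VT(\Omega)$. The homomorphism with components $\phi'$ and $\phi''$ in these factors is denoted by $\phi'\oplus\phi''$. A \emph{matching} is a set $M$ of pairwise disjoint arrows, and it is \emph{perfect} if it covers $\Omega$. Its generators span a subgroup $K[M]\cong\mathbb Z_2^M$, and their product is denoted by $\alpha_M$.

We use Tits' solution of the word problem \cite[Section 3.4]{Da} in the following form.

\begin{lemma}\label{lem-tits}
In a right-angled Coxeter group, a word is reduced if and only if any two occurrences of the same letter are separated by a letter that does not commute with it. Two reduced words represent the same element if and only if they differ by interchanges of adjacent commuting letters.
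\end{lemma}

There are three immediate consequences. First, the set $\supp(\kappa)$ of arrows occurring in a reduced word for $\kappa$ depends only on $\kappa$. Second, the arrows whose generators can begin such a word form a matching, and these generators can be moved to the front simultaneously. Third, if $U$ and $V$ are reduced words, then $UV$ can be reduced by deleting pairs of equal letters, one from $U$ and one from $V$.

For $n\ge4$, we put $w=(1,3)(2,4)\in A_n$.

\begin{lemma}\label{lem-univ}
Let $\xi:S_n\to G$ be a homomorphism and $s\in G$. There is a homomorphism $VT_n\to G$ extending $\xi$ and sending $s_1$ to $s$ if and only if $s^2=1$, $s$ commutes with $\xi(\tau_j)$ for $j\ge3$, and, when $n\ge4$, $s$ commutes with $\xi(w)s\xi(w)^{-1}$. It is then unique.
\end{lemma}

\begin{proof}
The conditions are necessary because $ws_1w^{-1}=s_3$. If they hold, then $\xi(g)s\xi(g)^{-1}$ depends only on the arrow $(g(1),g(2))$. Since $S_n$ is transitive on pairs of disjoint arrows, these elements satisfy the relations of $K([n])$. They are permuted by $\xi(S_n)$ as the arrows are, so Theorem \ref{thm-nns} gives the homomorphism. It is unique because $S_n$ and $s_1$ generate $VT_n$.
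\end{proof}

The next lemma consists of the cases $r=2,3$ of the classification of subgroups of $S_n$ of index less than $\binom nr$ \cite[Theorem 5.2B]{DM}, together with an inspection of $S_4$.

\begin{lemma}\label{lem-index}
Let $n\ge4$, and let $H\le S_n$ have index $d$ and contain no conjugate of $A_{n-1}$.
\begin{enumerate}
\item If $d<\binom n2$, then $(n,d,H)$ is one of $(4,3,D_8)$, $(5,6,AGL_1(5))$, $(6,6,PGL_2(5))$, $(6,12,PSL_2(5))$ and $(6,10,S_3\wr S_2)$.
\item If $n\ge9$ and $d<n(n-1)$, then $H$ is the stabiliser of a two-element subset of $[n]$.
\end{enumerate}
\end{lemma}

Call an $A_n$-orbit \emph{standard} if it is a point or is isomorphic to $[n]$. If $H$ contains a conjugate of $A_{n-1}$, then all $A_n$-orbits on $S_n/H$ are standard.

Let $\mu:S_6\to S_{10}$ be the action on partitions of $[6]$ into two triples. Let $\nu$ be a non-inner automorphism of $S_6$ with
$$\nu(\tau_1)=(1,2)(3,4)(5,6),\qquad\nu(\tau_3)=(1,3)(2,4)(5,6).$$
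Its restriction to $S_5$ is also denoted by $\nu$. It sends transpositions and $3$-cycles to permutations without fixed points. For $n=5,6$, the non-standard $A_n$-orbits arising from Lemma \ref{lem-index}(1) are those given by $\nu$ and, for $n=6$, by $\mu$. The group $A_n$ is doubly transitive on each of them.

\section{Homomorphisms from finite groups to $VT_m$}\label{sec-finite}

\begin{lemma}\label{lem-cube}
Every finite subgroup of $VT(\Omega)$ is conjugate, by an element of $K(\Omega)$, into $K[M]\rtimes\{\sigma\mid\sigma(M)=M\}$ for some matching $M$.
\end{lemma}

\begin{proof}
The Davis complex of $K(\Omega)$ is a complete CAT(0) cube complex whose cubes are the cosets $xK[M]$, with $M$ a possibly empty matching \cite[Chapter 12]{Da}. The group $VT(\Omega)$ acts isometrically by $\kappa\sigma\cdot xK[M]=\kappa\sigma(x)K[\sigma(M)]$. A finite subgroup fixes a point \cite[Corollary II.2.8]{BH}, so it preserves the smallest cube $xK[M]$ containing that point. After conjugation by $x^{-1}$, it preserves $K[M]$. Finally, $\kappa\sigma$ preserves $K[M]$ exactly when $\sigma(M)=M$ and $\kappa\in K[M]$.
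\end{proof}

Let a finite group $F$ act on $\Omega$, and denote stabilisers by $F_a$ and $F_e$. The orbit of an arrow $e=(a,b)$ is a matching if and only if every $g\in F$ for which $g(e)$ meets $e$ fixes $a$ and $b$. This is equivalent to
\begin{equation}\label{eq-match}
F_a=F_b\quad\text{and}\quad b\notin Fa.
\end{equation}
A \emph{marking} of the $F$-set $\Omega$ is an invariant matching $M$ with non-trivial homomorphisms $\chi_e:F_e\to\mathbb Z_2$, $e\in M$, such that $\chi_{h(e)}(hgh^{-1})=\chi_e(g)$ for $h\in F$ and $g\in F_e$.

\begin{theorem}\label{thm-finite}
Let $F$ be a finite group. Conjugacy classes of homomorphisms $F\to VT_m$ correspond bijectively to isomorphism classes of marked $F$-sets with $m$ points. Their number is the coefficient of $q^m$ in
$$\prod_{H}\frac1{1-q^{[F:H]}}\ \prod_{(H,\chi)}\frac1{1-q^{2[F:H]}}.$$
The first product runs over conjugacy classes of subgroups of $F$, and the second over conjugacy classes of pairs with $H\le F$ and $\chi:H\to\mathbb Z_2$ non-trivial.
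\end{theorem}

\begin{proof}
Let $\xi:F\to VT(\Omega)$ be a homomorphism, and write $\xi(g)=c(g)\sigma(g)$ with $\sigma=\theta\xi$. For an arrow $e$, counting occurrences of $\alpha_e$ modulo two defines a homomorphism $K(\Omega)\rtimes\Sym(\Omega)_e\to\mathbb Z_2$. Let $\chi_e$ be its composite with $\xi|_{F_e}$. Conjugating $\xi$ by an element of $K(\Omega)$ changes neither $\sigma$ nor any $\chi_e$. Since $\xi(h)\in K(\Omega)\sigma(h)$, it follows that $\chi_{h(e)}(hgh^{-1})=\chi_e(g)$. Put $M=\{e\mid\chi_e\ne0\}$.

By Lemma \ref{lem-cube}, we may assume that $c$ takes values in $K[M']$ for an invariant matching $M'$. Then $M\subseteq M'$, so $(M,\chi)$ is a marking. The map $c$ is a $1$-cocycle in the permutation module $K[M']$, and cohomologous cocycles give homomorphisms conjugate under $K[M']$. By Shapiro's lemma \cite[Section III.6]{Br}, the map $c\mapsto(\chi_e)$ induces an isomorphism
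$$H^1(F,K[M'])\cong\bigoplus_{e}\Hom(F_e,\mathbb Z_2),$$
where $e$ runs over representatives of the orbits in $M'$. Applied to $M$ in place of $M'$, this shows that every marking $(M,\chi)$ arises from a cocycle with values in $K[M]$. Applied to $M'$, it shows that $c$ is cohomologous to any such cocycle.

Thus, for fixed $\sigma$, the markings classify homomorphisms up to conjugation by $K(\Omega)$. Conjugation by a permutation transports $(\sigma,M,\chi)$, which gives the bijection.

By \eqref{eq-match}, a marked $F$-set decomposes uniquely into pieces of two kinds. One is an unmarked orbit $F/H$. The other is a pair of copies of $F/H$, with an arrow from each point of the first to the corresponding point of the second, and with a non-trivial $\chi:H\to\mathbb Z_2$. This gives the product formula.
\end{proof}

\begin{corollary}\label{cor-perm}
Let $\xi:F\to VT(\Omega)$ be a homomorphism from a finite group, and let $F$ act on $\Omega$ through $\theta\xi$. Suppose that no orbit whose point stabilisers have a subgroup of index two is isomorphic to another orbit. Then $\xi$ is conjugate to $\theta\xi$ by an element of $K(\Omega)$.
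\end{corollary}

\begin{proof}
By \eqref{eq-match}, the only marking is the empty one.
\end{proof}

We next describe centralisers. The description of $K(\Omega)^H$ below is a special case of a known theorem on fixed points of diagram automorphisms of Coxeter groups \cite{He,Mu}.

\begin{proposition}\label{prop-cent}
Let $H\le\Sym(\Omega)$. Then
$$\C_{VT(\Omega)}(H)=K(\Omega)^H\rtimes\C_{\Sym(\Omega)}(H),$$
and $K(\Omega)^H$ is generated by the elements $\alpha_O$, where $O$ is the $H$-orbit of an arrow $(a,b)$ with $H_a=H_b$ and $b\notin Ha$. In particular, the centraliser lies in $\prod_BVT(B)$, where $B$ runs over the classes of points with the same stabiliser in $H$.
\end{proposition}

\begin{proof}
The first equality follows from the semidirect product. Let $1\ne\kappa\in K(\Omega)^H$. The arrows whose generators can begin a reduced word for $\kappa$ form a non-empty $H$-invariant matching. If $O$ is an orbit in it, then $\alpha_O\kappa$ is fixed by $H$ and is shorter than $\kappa$. Induction and \eqref{eq-match} give the generators. A permutation commuting with $H$ preserves each class $B$, which proves the last assertion.
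\end{proof}

In particular, $\C_{VT_m}(S_m)=1$ for $m\ge3$. As $VT_2$ is infinite dihedral, $VT_m$ has trivial centre for all $m\ge2$.

\section{Homomorphisms from $VT_n$ to $VT_m$}\label{sec-main}

\subsection{Cablings}\label{sub-cab}
Let $n\ge3$ and $k\ge0$, and let $\Omega_0$ be a finite set. Let $E$ be either empty or the set of two-element subsets of $[n]$; the latter is allowed only when $n\ge9$. Set
$$\Omega=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_n\sqcup E,\qquad\Omega_i=\{i\}\times[k]\quad(1\le i\le n).$$
Let $\beta:S_n\to\Sym(\Omega)$ be the action that is trivial on $\Omega_0$, acts on the first coordinate of $[n]\times[k]$, and is the natural action on $E$. For $x\in VT_k$, let $x_{(i)}$ be its copy in $VT(\Omega_i)$, and put $\Delta(x)=x_{(1)}\cdots x_{(n)}$. Define
$$D=VT(\Omega_0)\times\Delta(VT_k),\qquad P=\Omega_1\cup\Omega_2\cup\big(E\cap\{\{1,2\}\}\big).$$
The group $D$ commutes with $\beta(S_n)$, normalises $VT(P)$, and meets $VT(P)$ trivially. Let $h\in\Sym(E)$ be the permutation induced by $\tau_1$. It commutes with $D$ and with $VT(P)$.

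A triple $(t,y,z)\in VT(P)\times D\times D$ is \emph{admissible} if its entries have square one and commute pairwise. For such a triple and $\delta\in\{0,1\}$, there is a homomorphism $\gamma^\delta_{t,y,z}:VT_n\to VT(\Omega)$ with
$$\rho_i\mapsto\beta(\tau_i)\,y,\qquad s_1\mapsto t\,z\,h^\delta.$$
Indeed, the conditions of Lemma \ref{lem-univ} hold because $P$ is fixed pointwise by $\beta(\tau_j)$ for $j\ge3$, the sets $P$ and $\beta(w)P$ are disjoint, $h$ fixes both pointwise, and $\tau_1$ commutes with $\tau_j$ for $j\ge3$.

If $E=\emptyset$, we take $\delta=0$, write $\gamma_{t,y,z}$, and call it a \emph{twisted cabling}. The twisted cablings with $k=0$ are the abelian homomorphisms. If $E\ne\emptyset$, we call $\gamma^\delta_{t,y,z}$ an \emph{extended cabling}. After numbering the points of $\Omega$, we regard both as homomorphisms to $VT_m$ with $m=|\Omega|$.

\begin{proposition}\label{prop-conj}
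Let $n\ge4$. Then $\C_{VT(\Omega)}(\beta(A_n))=D$. Two twisted or extended cablings $VT_n\to VT_m$ are conjugate if and only if they have the same $k$, $E$ and $\delta$, and their triples are simultaneously conjugate by an element of $D$.
\end{proposition}

\begin{proof}
The classes of points with the same stabiliser in $A_n$ are the non-empty sets among $\Omega_0,\dots,\Omega_n$ and the single points of $E$. By Proposition \ref{prop-cent}, the centraliser lies in $\prod_{i=0}^nVT(\Omega_i)$. Transitivity of $A_n$ on $[n]$ forces the components with $i\ge1$ to be copies of one element of $VT_k$. Hence the centraliser is $D$.

Each of our homomorphisms equals $\beta$ on $A_n$. Two conjugate ones therefore give isomorphic $A_n$-sets, so they have the same $k$ and $E$, and the conjugating element lies in $D$. The action of $s_1$ on $E\setminus P$ determines $\delta$. Since $D$ normalises $VT(P)$ and meets it trivially, the triples are conjugate. The converse is clear.
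\end{proof}

\subsection{Technical results I}
We first analyse the commutation relation in Lemma \ref{lem-univ}.

\begin{lemma}\label{lem-order}
Let $a,b,a',b'\in K(\Omega)$ satisfy $ab=b'a'$. Suppose that
$$e\in\supp(a)\setminus(\supp(b)\cup\supp(b')),\qquad f\in\supp(b)\setminus(\supp(a)\cup\supp(a')).$$
Then the arrows $e$ and $f$ are disjoint.
\end{lemma}

\begin{proof}
When reduced words for $a$ and $b$ are concatenated and reduced, no $\alpha_e$ or $\alpha_f$ is deleted. So $ab$ has a reduced word that contains both letters, with every $\alpha_e$ before every $\alpha_f$. In the same way, $b'a'$ has a reduced word with every $\alpha_f$ before every $\alpha_e$. By Lemma \ref{lem-tits}, the two letters commute.
\end{proof}

\begin{lemma}\label{lem-sep}
Let $U=N\sqcup L\sqcup R$, and let $\omega\in\Sym(U)$ fix $N$ pointwise and interchange $L$ and $R$. Suppose that $x\in VT(N\cup L)\times VT(R)$ has square one and commutes with $\omega x\omega^{-1}$. Then $x\in VT(N)\times VT(L)\times VT(R)$.
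\end{lemma}

\begin{proof}
Write $x=\kappa\sigma$ and $\omega x\omega^{-1}=\kappa'\sigma'$. Then $\sigma$ preserves $R$, and $\sigma'$ preserves $L$. If $p\in N$ and $\sigma(p)\in L$, then $\sigma'(p)=\omega\sigma(p)\in R$. This gives $\sigma'\sigma(p)\in L$ and $\sigma\sigma'(p)\in R$, a contradiction. Hence $\sigma$ and $\sigma'$ preserve each of $N$, $L$ and $R$.

The commutation relation gives $\kappa\,\sigma(\kappa')=\kappa'\,\sigma'(\kappa)$. No arrow in the support of $\kappa'$ or $\sigma(\kappa')$ joins $N$ and $L$. No arrow in the support of $\kappa$ or $\sigma'(\kappa)$ joins $N$ and $R$.

Suppose that $e\in\supp(\kappa)$ joins $p\in N$ and a point of $L$, in either direction. As $\sigma(\kappa)=\kappa^{-1}$, we have $\sigma(e)\in\supp(\kappa)$. Therefore $f=\sigma\omega\sigma(e)$ lies in $\supp(\sigma(\kappa'))$. This arrow joins $\sigma^2(p)=p$ and a point of $R$. So $e$ and $f$ meet, contrary to Lemma \ref{lem-order}. Thus $\kappa\in K(N)\times K(L)\times K(R)$.
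\end{proof}

\begin{lemma}\label{lem-twist}
Suppose that $\phi:VT_n\to VT(\Omega)$ and $\eta:S_n\to\Sym(\Omega)$ agree on $A_n$. Then $y=\phi(\rho_1)\eta(\tau_1)^{-1}$ centralises $\eta(A_n)$. If $y$ centralises $\eta(S_n)$, then $y^2=1$ and $\phi(\rho_i)=\eta(\tau_i)y$ for all $i$.
\end{lemma}

\begin{proof}
Conjugation by $\phi(\rho_1)$ and conjugation by $\eta(\tau_1)$ agree on $\eta(A_n)$. The rest follows from $\rho_1^2=1$ and $\phi(\rho_i)=\eta(\tau_i\tau_1)\phi(\rho_1)$.
\end{proof}

The next proposition places no bound on the number of strands when $n\ge6$.

\begin{proposition}\label{prop-key}
Let $\Omega$ and $\beta$ be as in Subsection \ref{sub-cab}. Assume that $n\ge6$, or that $n=5$ and $k\le1$, or that $n=4$ and $k=0$. If $\phi:VT_n\to VT(\Omega)$ agrees with $\beta$ on $A_n$, then $\phi=\gamma^\delta_{t,y,z}$ for some admissible triple and some $\delta$.
\end{proposition}

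\begin{proof}
By Lemma \ref{lem-twist} and Proposition \ref{prop-conj}, we have $\phi(\rho_i)=\beta(\tau_i)y$ with $y\in D$ and $y^2=1$. Put $s=\phi(s_1)$. If $k=0$ and $E=\emptyset$, then $s\in D$ commutes with $y=\phi(\rho_3)$, and we are done. Otherwise, we proceed in four steps.

\medskip
Step (1): The element $s$ centralises $H=\beta(\Alt\{3,\dots,n\})$. For $j\ge3$, let $E_j=E\cap\{\{1,j\},\{2,j\}\}$. If $n\ge6$, the classes of points with the same stabiliser in $H$ are $\Omega_0\cup P$, the sets $\Omega_j\cup E_j$ for $j\ge3$, and the remaining single points of $E$. By Proposition \ref{prop-cent},
\begin{equation}\label{eq-s}
s=x\,r_3\cdots r_n,\qquad x\in VT(\Omega_0\cup P),\quad r_j\in VT(\Omega_j\cup E_j).
\end{equation}
Since $s$ commutes with $H$, the $r_j$ correspond to one another under the obvious bijections.

If $n=5$ and $k=1$, then $H$ has order three and a single non-trivial orbit. Proposition \ref{prop-cent} gives $s=xg$ with $x\in VT(\Omega_0\cup P)$ and $g\in H$. As $s^2=1$, we get $g=1$, so \eqref{eq-s} holds with all $r_j=1$.

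Now $s$ commutes with $s'=\beta(w)s\beta(w)^{-1}$. If a set $U$ is invariant under $\beta(w)$ and $s\in VT(U)\times VT(\Omega\setminus U)$, then $s'$ also lies in this product, and the $U$-components of $s$ and $s'$ commute. We apply this to three sets $U$.

\medskip
Step (2): If $E=\emptyset$, then $r_j=v_{(j)}$ for some $v\in VT_k$. Suppose that $E\ne\emptyset$, and abbreviate $\{i,j\}$ to $ij$. Apply Lemma \ref{lem-sep} with $N=\Omega_5$, $L=\{15,25\}$ and $R=\{35,45\}$. It gives $r_j=v_{(j)}r'_j$ for all $j\ge3$, with $v\in VT_k$ and $r'_j\in VT(E_j)$.

Next take $U=\{13,23,14,24\}$. View it as a $2\times2$ array with rows $E_3,E_4$ and columns $\{13,14\},\{23,24\}$. The permutation $\beta(w)$ interchanges rows and columns. Let $\kappa\sigma=r'_3r'_4$ and $\kappa'\sigma'$ be the $U$-components of $s$ and $s'$. The arrows of $\kappa$ lie in rows, and those of $\kappa'$ lie in columns. Both $\sigma$ and $\sigma'$ send rows to rows and columns to columns. Every row meets every column, so Lemma \ref{lem-order}, applied to $\kappa\sigma(\kappa')=\kappa'\sigma'(\kappa)$, gives $\kappa=1$. Hence $r'_3\cdots r'_n=h^\delta$ for some $\delta\in\{0,1\}$.

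In both cases, $s=x\,v_{(3)}\cdots v_{(n)}h^\delta$.

\medskip
Step (3): Apply Lemma \ref{lem-sep} with $N=\Omega_0$, $L=P$ and $R=\beta(w)P$. It gives $x=ut_0$ with $u\in VT(\Omega_0)$ and $t_0\in VT(P)$. The $P$-components of $s$ and $s'$ are $t_0$ and $v_{(1)}v_{(2)}$, so these commute. Moreover, $u^2$, $v^2$ and $t_0^2$ are trivial because $s^2=1$. Put
$$t=t_0v_{(1)}v_{(2)},\qquad z=u\Delta(v).$$
Then $t$ and $z$ commute, have square one, and satisfy $s=tzh^\delta$.

\medskip
Step (4): The element $s$ commutes with $\beta(\tau_3)$ and with $\phi(\rho_3)=\beta(\tau_3)y$. Hence $y$ commutes with $s$, and so with $tz$. As $y$ normalises both $VT(P)$ and $D$, and these meet trivially, $y$ commutes with $t$ and with $z$. Thus $(t,y,z)$ is admissible, and $\phi=\gamma^\delta_{t,y,z}$ by the uniqueness in Lemma \ref{lem-univ}.
\end{proof}

\subsection{Technical results II}
We now deal with the non-standard orbits for $n=5,6$. The following homomorphisms are called \emph{exceptional}. All of them have finite image.
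\begin{enumerate}
\item[(E1)] For $n=5,6$, the maps $\nu\theta$ and $\nu\pi$, on six strands.
\item[(E2)] For $n=6$, the maps $\mu\theta$ and $\mu\pi$, on ten strands.
\item[(E3)] For $n=6$, on the twelve strands $[6]\times[2]$, the map $\nu\pi\oplus\nu\theta$ and the maps $g\mapsto(\nu\varepsilon\oplus\nu\varepsilon)(g)\,\psi(g)$. Here $\varepsilon\in\{\theta,\pi\}$, and $\psi:VT_6\to\Delta(VT_2)$ is abelian.
\end{enumerate}

\begin{lemma}\label{lem-exc1}
Let $\eta=\nu$ with $n\in\{5,6\}$, or $\eta=\mu$ with $n=6$. If a homomorphism $\phi$ from $VT_n$ to $VT_6$ or $VT_{10}$, respectively, agrees with $\eta$ on $A_n$, then $\phi$ is $\eta\theta$ or $\eta\pi$.
\end{lemma}

\begin{proof}
Since $\eta(A_n)$ is doubly transitive, its centraliser is trivial by Proposition \ref{prop-cent}. Lemma \ref{lem-twist} gives $\phi=\eta$ on $S_n$. It remains to show that $s=\phi(s_1)$ lies in $\langle\eta(\tau_1)\rangle$.

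Let $n=5$. The group $\nu(\Sym\{3,4,5\})$ acts regularly on $[6]$ and commutes with $s$. By Proposition \ref{prop-cent}, $s$ is a permutation. So $s=\nu(g)$ with $g\in\C_{S_6}(\Sym\{3,4,5\})=\Sym\{1,2,6\}$. The conditions $g^2=1$ and $[g,wgw^{-1}]=1$ leave only $g=1$ and $g=\tau_1$.

Let $n=6$ and $H=\eta(\Alt\{3,4,5,6\})$. For $\eta=\nu$, the orbits of $H$ have size divisible by three, and $H\cong A_4$ acts faithfully. So $H$ is transitive, with stabilisers of order two. For $\eta=\mu$, there are two orbits, according as $1$ and $2$ lie in the same triple or not. They have sizes four and six, with stabilisers of orders three and two.

In $A_4$, a subgroup of order three is self-normalising, and a subgroup of order two has index two in its normaliser. Proposition \ref{prop-cent} therefore shows, in both cases, that the centraliser of $H$ has order two. It contains $\eta(\tau_1)\ne1$ and $s$, as required.
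\end{proof}

\begin{lemma}\label{lem-exc2}
If $\phi:VT_6\to VT([6]\times[2])$ agrees with $\eta=\nu\oplus\nu$ on $A_6$, then $\phi$ is conjugate to a homomorphism of type \textup{(E3)}.
\end{lemma}

\begin{proof}
We use the following observation. If $M_1,\dots,M_r$ are perfect matchings of a set and no two share an arrow, then the $\alpha_{M_i}$ generate a free product of $r$ groups of order two. Indeed, consider a product of these elements in which consecutive indices differ. Two occurrences of a letter $\alpha_e$ are separated by a whole factor that does not contain $e$. That factor contains an arrow meeting $e$. So the word is reduced by Lemma \ref{lem-tits}.

By Proposition \ref{prop-conj}, the centraliser of $\eta(A_6)$ is $D=\Delta(VT_2)$. So $\phi(\rho_i)=\eta(\tau_i)y$ with $y\in D$ and $y^2=1$. Put $\iota=\nu(\tau_1)$ and $\iota'=\nu(\tau_3)$. For $g\in S_6$, let $M_g$ be the perfect matching consisting of the arrows $((p,1),(g(p),2))$, and let $\overline M_g$ consist of their reverses. Let $A,\overline A,B,\overline B$ be the products of the generators in $M_1,\overline M_1,M_\iota,\overline M_\iota$. The group $D$ is generated by $A$, $\overline A$ and the permutation $c$ exchanging the two copies of $[6]$.

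By the proof of Lemma \ref{lem-exc1}, the group $\nu(\Alt\{3,4,5,6\})$ is transitive with centraliser $\langle\iota\rangle$. In particular, $p$ and $q$ have the same stabiliser exactly when $q\in\{p,\iota(p)\}$. Proposition \ref{prop-cent} now gives
$$s=\phi(s_1)=\kappa\sigma,\qquad\kappa\in\langle A\rangle*\langle\overline A\rangle*\langle B\rangle*\langle\overline B\rangle,\qquad\sigma\in\langle\iota\rangle\wr S_2.$$
Conjugating $\phi$ by $D$, we may assume that the length $r$ of $\kappa$ in this free product is as small as possible.

We claim that $\kappa\in\{1,A,\overline A\}$. Suppose first that $r\ge2$ and $\kappa$ begins with $X\in\{A,\overline A\}$. Since $\sigma(\kappa)=\kappa^{-1}$, it ends with $\sigma(X)$. Then $XsX=X\kappa\sigma(X)\,\sigma$ is shorter, a contradiction.

Suppose next that $\kappa$ begins with $B$ or $\overline B$. Write $\eta(w)s\eta(w)^{-1}=\kappa'\sigma'$. This element is obtained from $s$ by replacing $\iota$ with $\iota'$. Pass to the components on $\{1,2,3,4\}\times[2]$. On $\{1,2,3,4\}$, the group $V=\langle\iota,\iota'\rangle$ is a regular Klein four-group. The eight restricted matchings $M_g,\overline M_g$, $g\in V$, share no arrows and are permuted by $V\wr S_2$. In the free product that they define, $\kappa$ and $\kappa'$ have the same length $r$ and different first letters, and
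$$\kappa\,\sigma(\kappa')=\kappa'\,\sigma'(\kappa).$$
If this element is trivial, then $\sigma(\kappa')=\kappa^{-1}=\sigma(\kappa)$, which is impossible. Otherwise, fewer than $r$ pairs cancel on each side. The two sides then begin with the first letters of $\kappa$ and $\kappa'$, which is also impossible. This proves the claim.

If $\kappa\in\{A,\overline A\}$, then $\sigma(\kappa)=\kappa$, so $\sigma\in\langle\eta(\tau_1)\rangle$. If $\kappa=1$, then $\sigma^2=1$, so either $\sigma\in\langle\eta(\tau_1),c\rangle$ or $\sigma\in\{\iota\oplus1,1\oplus\iota\}$. In every case, $s$ commutes with $\eta(\tau_3)$ and $\phi(\rho_3)$, and hence with $y$. Two possibilities remain.
\begin{itemize}
\item We have $s=\eta(\tau_1)^\delta z$ with $z\in D$. Then $z^2=[y,z]=1$, and $\phi$ is of type (E3) with $\psi(\rho_i)=y$ and $\psi(s_i)=z$.
\item After conjugation by $c$ if necessary, $s=\iota\oplus1$. This permutation sends $A,\overline A$ to $B,\overline B$ and does not commute with $c$. So $y=1$, and $\phi=\nu\pi\oplus\nu\theta$.\qedhere
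\end{itemize}
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm-main}
Let $n\ge4$ and $2\le m<\binom n2$. Up to conjugation, the homomorphisms $\phi:VT_n\to VT_m$ are exactly the following.
\begin{enumerate}
\item The twisted cablings.
\item For $n=4$ and $m\ge4$, the maps with $\phi(\rho_i)=\rho_i$ and $\phi(s_1)\in\{\rho_3,\rho_1\rho_3\}$.
\item For $n=4$ and $m\ge3$, the maps with
$$\phi(\rho_1)=\phi(\rho_3)=\rho_1y,\qquad\phi(\rho_2)=\rho_2y,\qquad\phi(s_1)=x,$$
where $y\in VT([m]\setminus[3])$, $x\in VT_m$ and $x^2=y^2=[x,\rho_1y]=1$.
\item For $n=5,6$, the maps $\phi'\oplus\phi''$, where $\phi'$ is a twisted cabling, possibly on no strands, and $\phi''$ is exceptional.
\end{enumerate}
For each $n\ge4$, there is a homomorphism $VT_n\to VT_{\binom n2}$ of none of these forms.
\end{theorem}

\begin{proof}
The listed maps are homomorphisms by Lemma \ref{lem-univ}; in (3), note that $\phi(w)=1$.

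Given $\phi$, let $S_n$ act on $[m]$ through $\theta\phi$. Lemma \ref{lem-index}(1) describes the $A_n$-orbits. Their point stabilisers have no subgroup of index two, except for the orbits of size $3$, $6$ and $10$ when $n=4$, $5$ and $6$, respectively. Each of these occurs at most once, as $m<\binom n2$. By Corollary \ref{cor-perm}, we may assume that $\phi=\theta\phi$ on $A_n$. Put $s=\phi(s_1)$.

\medskip
Case (1): All $A_n$-orbits are standard. We may identify $[m]$ with a set $\Omega$ as in Subsection \ref{sub-cab}, with $E=\emptyset$, so that $\phi=\beta$ on $A_n$. If $n\le5$, then $k\le1$. Proposition \ref{prop-key} gives (1), unless $n=4$ and $k=1$.

In that case $|\Omega_0|\le1$, so $D=1$, and Lemma \ref{lem-twist} gives $\phi(\rho_i)=\rho_i$. Proposition \ref{prop-cent}, applied to $\langle\rho_3\rangle$, gives $s=x\rho_3^\delta$ with $x\in VT(\Omega_0\cup\{1,2\})$. Lemma \ref{lem-sep}, with $N=\Omega_0$, $L=\{1,2\}$ and $R=\{3,4\}$, shows that $x\in VT_2$. If $\delta=0$, we get (1). If $\delta=1$, the relation $[s,wsw^{-1}]=1$ gives $[x,\rho_1]=1$. Then $x\in\{1,\rho_1\}$, and we get (2).

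\medskip
Case (2): There is a non-standard orbit, and $n=4$. This orbit has three points and is $S_4$-invariant. The other points, at most two in number, are fixed by $A_4$. Number the orbit so that $S_4$ acts on it through the map $\eta$ with $\eta(\tau_1)=\eta(\tau_3)=\tau_1$ and $\eta(\tau_2)=\tau_2$. By Proposition \ref{prop-cent}, the element $y$ of Lemma \ref{lem-twist} lies in $A_3\times VT([m]\setminus[3])$. Its first component is trivial by the choice of $\eta$. Lemmas \ref{lem-twist} and \ref{lem-univ} now give (3).

\medskip
Case (3): There is a non-standard orbit, and $n\in\{5,6\}$. Let $\Omega'$ be the union of the standard orbits and $\Omega''$ its complement. The size bound shows that $A_n$ acts on $\Omega''$ by $\nu$, or else $n=6$ and it acts by $\mu$ or $\nu\oplus\nu$. Let $H=\Alt\{3,\dots,n\}$. We check that no point of $\Omega'$ has the same stabiliser in $H$ as a point of $\Omega''$.
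\begin{itemize}
\item If $n=5$, then $|\Omega'|\le3$. So $H$ fixes $\Omega'$ pointwise, while it acts freely on $\Omega''$.
\item If $n=6$ and the action is $\nu$ or $\nu\oplus\nu$, the stabilisers have order two on $\Omega''$, and order three or twelve on $\Omega'$.
\item If the action is $\mu$, then $|\Omega'|\le4$. So $H$ fixes $\Omega'$ pointwise, while it fixes no point of $\Omega''$.
\end{itemize}
Both $s$ and $\phi(\rho_1)$ centralise $\phi(H)$. By Proposition \ref{prop-cent}, they lie in $VT(\Omega')\times VT(\Omega'')$, as does $\phi(A_n)$. Hence $\phi=\phi'\oplus\phi''$. Proposition \ref{prop-key} applies to $\phi'$, and Lemma \ref{lem-exc1} or \ref{lem-exc2} applies to $\phi''$. This gives (4).

\medskip
Finally, compose $\theta$ with the action of $S_n$ on two-element subsets. Under this homomorphism, $A_n$ has an orbit of size $\binom n2$. In each of the forms (1)--(4), all $A_n$-orbits are smaller.
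\end{proof}

\begin{theorem}\label{thm-beyond}
Let $n\ge9$ and $m<n(n-1)$. Every homomorphism $\phi:VT_n\to VT_m$ is conjugate to a twisted cabling or to an extended cabling. If $m<\binom{n+1}2$ and $\phi$ has infinite image, then $\phi$ is conjugate to a twisted cabling. The bound $\binom{n+1}2$ is optimal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-index}(2), there is at most one non-standard $A_n$-orbit, and it is isomorphic to the set of two-element subsets of $[n]$. By Corollary \ref{cor-perm}, we may assume that $\phi$ agrees on $A_n$ with an action $\beta$ as in Subsection \ref{sub-cab}. Proposition \ref{prop-key} gives the first assertion.

An extended cabling on fewer than $\binom n2+n=\binom{n+1}2$ strands has $k=0$. Then $P$ is a single point, so $t=1$, and the image lies in the finite group $\beta(S_n)\langle y,z\rangle$. On $\binom{n+1}2$ strands, the extended cabling with $k=1$, $t=s_1$ and $y=z=1$ is injective. By Proposition \ref{prop-conj}, it is not conjugate to a twisted cabling.
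\end{proof}

For $j\in\mathbb Z$, let $\phi_j$ be the endomorphism of $VT_n$ that fixes each $\rho_i$ and sends $s_1$ to $(s_1\rho_1)^j\rho_1$. The elements $(s_1\rho_1)^j\rho_1$ are precisely the involutions of $VT_2$. Thus the cablings with $k=1$ and $\Omega_0=\emptyset$ are $\theta$ and the $\phi_j$. For $n\ge5$ and $m\le n$, Theorem \ref{thm-main} therefore recovers \cite[Theorem 6.2]{NNS}. It also gives the following list.

\begin{corollary}
Let $n\ge7$ and $m<2n$. Every non-abelian homomorphism $VT_n\to VT_m$ is conjugate to $\theta\oplus\psi$ or to $\phi_j\oplus\psi$, where $j\in\mathbb Z$ and $\psi:VT_n\to VT_{m-n}$ is abelian.
\end{corollary}

For $n\le3$, no bound on $m$ is needed.

\begin{proposition}\label{prop-small}
Let $n\in\{2,3\}$ and $m\ge2$. Choose representatives $\xi$ and $u$ for the conjugacy classes of homomorphisms $S_n\to VT_m$ and of elements of square one in $VT_m$; both are listed by Theorem \ref{thm-finite}. The conjugacy classes of homomorphisms $VT_n\to VT_m$ are represented, without repetition, by
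$$\phi|_{S_n}=\xi,\qquad\phi(s_1)=gug^{-1},$$
where $g$ runs over representatives of $\C_{VT_m}(\xi(S_n))\backslash VT_m/\C_{VT_m}(u)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-univ}, $VT_n=S_n*\langle s_1\rangle$. Once $\phi|_{S_n}=\xi$ is fixed, the only remaining conjugations are those by the centraliser of $\xi(S_n)$.
\end{proof}

\begin{remark}\label{rem-all}
For $n\ge4$ and $m$ beyond the ranges of Theorems \ref{thm-main} and \ref{thm-beyond}, we leave the classification open. Let $G\le VT_n$ have finite index $d$. Every homomorphism $\psi:G\to VT_k$ induces a homomorphism $VT_n\to VT_k\wr S_d\le VT_{dk}$, and $\psi$ is recovered by restricting to $G$ and to one block of $k$ strands. So a classification for all $m$ would include the homomorphisms from all finite index subgroups of $VT_n$ to all virtual twin groups.
\end{remark}

\section{Automorphisms and epimorphisms}\label{sec-appl}

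Put $\zeta=\phi_{-1}$. The case $n\ge5$ of the next theorem is \cite[Theorem 6.5]{NNS}. For $n=3$, the proof is the standard argument for a free product of two finite groups.

\begin{theorem}\label{thm-aut}
For $n\ge4$, we have $\Aut(VT_n)=\Inn(VT_n)\rtimes\langle\zeta\rangle\cong VT_n\rtimes\mathbb Z_2$. Moreover, $\Aut(VT_3)\cong VT_3\rtimes S_3$ and $\Out(VT_3)\cong S_3$.
\end{theorem}

\begin{proof}
Let $n\ge4$, and apply Theorem \ref{thm-main} with $m=n$. The maps in (2) and (4) have finite image, and those in (3) kill $\rho_1\rho_3$. So every automorphism is conjugate to a twisted cabling with infinite image, that is, to some $\phi_j$. By \cite[Proposition 6.3]{NNS}, which holds for all $n\ge2$, the map $\phi_j$ is bijective exactly when $j=\pm1$. Here $\phi_1=\id$ and $\zeta^2=\id$. Since $\C_{VT_n}(S_n)=1$, the automorphism $\zeta$ is not inner and $\Inn(VT_n)\cong VT_n$.

Now let $\phi$ be an automorphism of $VT_3=S_3*\langle s_1\rangle$. Finite subgroups are conjugate into a free factor, and all automorphisms of $S_3$ are inner. So we may assume that $\phi$ is the identity on $S_3$. The involution $\phi(s_1)$ is not conjugate into $S_3$, because the normal closure of $S_3$ is a proper subgroup. Hence $\phi(s_1)=gxg^{-1}$, where $g\in S_3$ and the normal form of $x$ begins and ends with $s_1$.

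No cancellation occurs in an alternating product of $x$ and non-trivial elements of $S_3$. Thus $s_1\in\langle S_3,x\rangle$ forces $x=s_1$. Conversely, the six maps that fix $S_3$ pointwise and send $s_1$ to $gs_1g^{-1}$, $g\in S_3$, form a group of automorphisms isomorphic to $S_3$. It meets $\Inn(VT_3)\cong VT_3$ trivially, since $\C_{VT_3}(S_3)=1$.
\end{proof}

A cabling need not preserve its bundles, since $t$ may mix them. In fact, it can be surjective.

\begin{theorem}\label{thm-epi}
For every $n\ge3$ and every odd $k\ge1$, there is an epimorphism $VT_n\to VT_{kn}$. Conversely, if $n\ge5$, $2\le m<\binom n2$ and $VT_n$ surjects onto $VT_m$, then $m$ is an odd multiple of $n$.
\end{theorem}

\begin{proof}
We may assume that $k\ge3$. Take $\Omega=[n]\times[k]$. Let $\alpha$ be the generator of the arrow $((2,1),(2,2))$, and let $u_0$ be the transposition of $(1,1)$ and $(2,k)$. For $3\le p\le k$, let $u_p$ be the transposition of $(i_p,p-1)$ and $(i_p,p)$, where $i_p=1$ for odd $p$ and $i_p=2$ for even $p$. These elements involve pairwise disjoint sets of points of $\Omega_1\cup\Omega_2$, so
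$$t=\alpha\,u_0\,u_3u_4\cdots u_k$$
has square one. Let $G=\langle\beta(S_n),t\rangle$ be the image of $\gamma_{t,1,1}$.

Put $t'=\beta(\tau_2)t\beta(\tau_2)$. In $tt'$, the factors $u_p$ with $p$ odd cancel. What remains is a $3$-cycle on $(1,1),(2,k),(3,k)$, multiplied by commuting involutions that involve other points. So $(tt')^2\in G$ is a $3$-cycle on these three points. A family of $3$-cycles whose supports form a connected hypergraph generates the alternating group on the union of the supports. Conjugating by $\beta(S_n)$, we obtain $\Alt([n]\times\{1,k\})\le G$.

Suppose that $\Alt([n]\times\{1,p,p+1,\dots,k\})\le G$ for some $3\le p\le k$. A $3$-cycle on $(i_p,p),(3,1),(3,k)$ lies in $G$ and commutes with $\alpha$. Its conjugate by $t$ is therefore a $3$-cycle on $(i_p,p-1),(3,1),(3,k)$. Conjugating by $\beta(S_n)$ again, we obtain the same statement for $p-1$. By induction, $\Alt(\Omega)\le G$. As $k$ is odd, $\beta(\tau_1)$ is an odd permutation, so $\Sym(\Omega)\le G$. Then $\alpha\in G$, and hence $G=VT(\Omega)$.

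For the converse, let $\phi$ be an epimorphism, and apply Theorem \ref{thm-main}. A map of type (4) is intransitive on the strands or has finite image. So we may assume that $\phi=\gamma_{t,y,z}$. The elements $y$ and $z$ centralise the image, so they are trivial. Transitivity on the strands gives $\Omega_0=\emptyset$, that is, $m=kn$. Consider the epimorphism $VT_m\to\mathbb Z_2^2$ that records the parity of the length of $\kappa$ and the sign of $\sigma$. If $k$ were even, it would kill $\beta(S_n)$. The image of $\phi$ in $\mathbb Z_2^2$ would then be cyclic, a contradiction.
\end{proof}

The following table summarises the ranges in which the homomorphisms to $VT_m$ are now classified.

\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Domain & In \cite{NNS} & Here & Reference\\
\hline\hline
$S_n$ & $n\ge5$, $m\le n$ & all $n$ and $m$ & Theorem \ref{thm-finite}\\
\hline
$VT_2$, $VT_3$ & -- & all $m$ & Proposition \ref{prop-small}\\
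\hline
$VT_4$ & -- & $m<6$ & Theorem \ref{thm-main}\\
\hline
$VT_n$, $5\le n\le8$ & $m\le n$ & $m<n(n-1)/2$ & Theorem \ref{thm-main}\\
\hline
$VT_n$, $n\ge9$ & $m\le n$ & $m<n(n-1)$ & Theorem \ref{thm-beyond}\\
\hline
\end{tabular}

\medskip
Table 1
\end{center}

\end{document}
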